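\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{times}

\title{A short proof of Lecomte's tests for potential Wadge classes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ana}{{\mathit\Sigma}^{1}_{1}}
\newcommand{\Ca}{{\mathit\Pi}^{1}_{1}}
\newcommand{\Bor}{{\mathit\Delta}^{1}_{1}}
\newcommand{\Op}{{\mathbf\Sigma}^{0}_{1}}
\newcommand{\Gd}{{\mathbf\Pi}^{0}_{2}}
\newcommand{\pot}{\mathrm{pot}}
\newcommand{\sn}{s^\frown n}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defis}[thm]{Definitions}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\square$\par\bigskip}

\begin{document}

\maketitle

\noindent{\footnotesize {\bf Abstract.} We give a short proof of Lecomte's description of the Borel sets with countable vertical sections that fail to be potentially in a given non self-dual Wadge class of $G_\delta$ sets. For differences of open sets, the proof applies to every Borel set.}\bigskip

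\centerline{\bf Une preuve courte des tests de Lecomte pour les classes de Wadge potentielles.}\bigskip

\noindent{\footnotesize {\bf R\'esum\'e.} Nous red\'emontrons bri\`evement les crit\`eres de Lecomte pour les classes de Wadge potentielles des bor\'eliens \`a coupes verticales d\'enombrables. Pour les diff\'erences d'ouverts, la preuve vaut pour tout bor\'elien.}\bigskip\smallskip

The main result of the Note [L2] has two parts: Th\'eor\`eme 2.1, on differences of open sets, and Th\'eor\`eme 2.5, on $G_\delta$ sets. We prove both, together with the uniformization result on which the first rests (Th\'eor\`eme 1.5), and we keep these three numbers. Our notation is that of [K] and [Mo].\bigskip

\noindent{\bf Definitions.} {\it (a) Let $1\leq\xi<\omega_1$. A subset $A$ of a topological space $P$ is in $\Gamma_\xi$ if there is an increasing sequence $(U_\eta)_{\eta\leq\xi}$ of open sets, with $U_\xi=P$, such that $z\in A$ exactly when the least $\eta$ with $z\in U_\eta$ is odd. Thus $\Gamma_\xi$ is $D_\xi(\Op)$ for even $\xi$, and $\check D_\xi(\Op)$ for odd $\xi$.\smallskip

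\noindent (b) A Borel subset of a product $X\times Y$ of Polish spaces is $\pot(\Gamma)$ if it belongs to $\Gamma$ once $X$ and $Y$ are given suitable finer zero-dimensional Polish topologies.}\bigskip

The original proofs are in [L3], and several ideas used here are Lecomte's ([L1], [L3]). These are the use of graphs of open maps in place of points, the use of the Gandy-Harrington topology, the category argument showing that the tests are sufficient, and the case distinction on nowhere dense sets in Lemma 1.2. Later work produces fixed test sets, by constructions along finite acyclic graphs. There the reducing maps are not injective in general ([L4], [L5]), or are injective under further assumptions, such as acyclicity or countable sections in both directions ([LZ]).

The argument is shortened in three ways. First, we uniformize images of Polish spaces under pairs of open maps, rather than $G_\delta$ subsets of the plane. This applies directly to $\Ana$ sets, so no Borel class has to be controlled, and the hypothesis $A\in\pot({\mathbf\Sigma}^0_3)\cap\pot({\mathbf\Pi}^0_3)$ of [L2] disappears. Second, our selections only have to preserve category. They are all made open at once, by discarding a meager set, and the tree of graphs is then built just as a tree of points would be. Third, one observation on countable witnesses gives the $\Ana$ sets needed for both theorems, with no effective transfinite recursion.

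Besides the four standard effective facts listed in Section 2, we use only classical theorems from [K].

\section{Partial uniformization of parametrized sets.}

In this section $Z$ and $T$ are zero-dimensional Polish spaces. A \emph{partial map} goes from a subset of either space into the other. Its graph is always regarded as a subset of $Z\times T$.

\begin{defis}
(a) A \emph{sheet} is the graph of a continuous open partial map whose domain and range are nonempty and clopen.\smallskip

\noindent (b) A continuous partial map is \emph{regular} if its domain is a dense $G_\delta$ subset of a nonempty open set, and preimages of meager sets are meager.\smallskip

\noindent (c) A set $S\subseteq Z\times T$ is \emph{openly parametrized} if $S=\{(p(e),q(e)) : e\in E\}$, where $E$ is a nonempty Polish space and $p:E\to Z$, $q:E\to T$ are continuous and open.
\end{defis}

A sheet is closed. If $Z'\subseteq Z$ and $T'\subseteq T$ are dense $G_\delta$ sets, then $Z'\times T'$ meets every sheet in a dense subset, since preimages of meager sets under continuous open maps are meager. In (b), a subset of the domain is meager in the domain if and only if it is meager in the ambient space.

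\begin{lem}
An openly parametrized set $S$ contains the graph of a regular map.
\end{lem}

\begin{pf}
Fix complete metrics on $E$, $Z$, $T$. We first build a section of $p$, using families ${\cal W}_k$ of nonempty open subsets of $E$. Put ${\cal W}_0=\{E\}$. Given $W\in{\cal W}_k$, call a nonempty open set $W'$ \emph{small} if $\overline{W'}\subseteq W$ and both $W'$ and $p[W']$ have diameter at most $2^{-k}$. Choose a maximal family of small sets with pairwise disjoint images under $p$, and call its members the \emph{children} of $W$. Every nonempty open subset of $W$ contains a small set, so these images have dense union in $p[W]$. Let ${\cal W}_{k+1}$ consist of the children of the members of ${\cal W}_k$.

The set $D=\bigcap_k\bigcup_{W\in{\cal W}_k}p[W]$ is a dense $G_\delta$ subset of the open set $p[E]$. For $x\in D$ there is a unique $W_k\in{\cal W}_k$ with $x\in p[W_k]$, and $W_{k+1}$ is a child of $W_k$. Let $\sigma(x)$ be the only point of $\bigcap_kW_k$. Then $p(\sigma(x))=x$. The nonempty sets $D\cap p[W]$, for $W\in\bigcup_k{\cal W}_k$, form a base of $D$, and $\sigma$ maps $D\cap p[W]$ into $W$. Hence $f=q\circ\sigma$ is continuous, and its graph lies in $S$. To obtain regularity we distinguish two cases.\medskip

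\noindent{\bf Case 1.} \emph{There is a nonempty open $W\subseteq E$ such that $q[W\cap p^{-1}(N)]$ is nowhere dense for every closed nowhere dense $N\subseteq Z$.}\smallskip

Apply the construction to $(W,q,p)$ in place of $(E,p,q)$. The resulting partial map $g$ from $T$ to $Z$ satisfies $g^{-1}(N)\subseteq q[W\cap p^{-1}(N)]$, so it is regular.\medskip

\noindent{\bf Case 2.} \emph{There is no such $W$.}\smallskip

We choose the children of each $W$ as follows. Take a closed nowhere dense $N\subseteq Z$ and a nonempty open $V\subseteq T$ in which $q[W\cap p^{-1}(N)]$ is dense. Let $(V_n)$ list a base of nonempty open sets for $V$. Choose successively small sets $W'_n\subseteq W\cap q^{-1}(V_n)$ whose images under $p$ are pairwise disjoint and have closures missing $N$. This is possible because the open set
$$p[W\cap q^{-1}(V_n)]\setminus\bigcup_{i<n}\overline{p[W'_i]}$$
contains a point of $N$. Being nonempty, it contains a nonempty open $U$ with $\overline U\cap N=\emptyset$, and we take $W'_n$ inside $W\cap q^{-1}(V_n)\cap p^{-1}(U)$. Now extend $(W'_n)$ to a maximal family.

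With this choice $f[D\cap p[W]]$ meets every $V_n$, so it is somewhere dense. Hence, if $M\subseteq T$ is closed and nowhere dense, the closed subset $f^{-1}(M)$ of $D$ contains none of the basic sets $D\cap p[W]$. So it is nowhere dense, and $f$ is regular.
\end{pf}

The next lemma is a simultaneous version of known facts on category-preserving maps; compare [MT, Appendix A].

\begin{lem}
Given countably many regular maps, there are dense $G_\delta$ sets $Z'\subseteq Z$ and $T'\subseteq T$ such that each map restricts to a continuous open partial map between $Z'$ and $T'$, with nonempty open domain.
\end{lem}

\begin{pf}
Let $P$ be the disjoint sum of $Z$ and $T$. Below, $f$ ranges over the given maps, and $U$ over a countable base of the domain of $f$. Recall that analytic sets have the Baire property.

If $C$ is a dense $G_\delta$ subset of $P$, then $M=f[U]\setminus f[U\cap C]$ is meager. Otherwise $M$ is comeager in a nonempty open set $V$. Then $U\cap f^{-1}(V)$ is a nonempty open subset of the domain of $f$, covered by the meager sets $P\setminus C$ and $f^{-1}(V\setminus M)$. This is impossible.

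Choose a dense $G_\delta$ set $P_0$ on which all the domains and all the sets $f[U]$ have open traces. Given $P_k$, choose a dense $G_\delta$ set $P_{k+1}\subseteq P_k$ avoiding all the meager sets
$$f^{-1}(P\setminus P_k)\qquad\mbox{and}\qquad f[U]\setminus f[U\cap P_k].$$
Put $P'=\bigcap_kP_k$, $Z'=Z\cap P'$ and $T'=T\cap P'$. The domain of $f$ has a nonempty open trace on $P'$, which $f$ maps into $P'$. It remains to check that $f[U\cap P']$ is the whole relatively open set $f[U]\cap P'$.

Let $y\in f[U]\cap P'$, and consider the Polish space $F=f^{-1}(\{y\})$. If a basic set $U'$ meets $F$, then $y\in f[U']\cap P_{k+1}\subseteq f[U'\cap P_k]$. So each $P_k\cap F$ is a dense $G_\delta$ subset of $F$. By Baire's theorem, $P'$ meets $U\cap F$.
\end{pf}

\begin{thm}
Given countably many openly parametrized sets $S_i\subseteq Z\times T$, there are dense $G_\delta$ sets $Z'\subseteq Z$ and $T'\subseteq T$ such that, whenever an open set $O\subseteq Z\times T$ meets $S_i$, the set $O\cap S_i$ contains a sheet of $Z'\times T'$.
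\end{thm}

\begin{pf}
It is enough to treat $O$ in a countable base. Each nonempty $O\cap S_i$ is openly parametrized, by an open subset of the parameter space, so it contains the graph of a regular map. Apply Lemma 1.3 to all these maps. For each restricted map $f$, choose a nonempty clopen $U$ in its domain and a nonempty clopen $V\subseteq f[U]$. The graph of $f$ over $U\cap f^{-1}(V)$ is a sheet.
\end{pf}

Taking for $E$ a subset of the plane, and for $p,q$ the projections, we recover Th\'eor\`eme 1.5 of [L2].

\begin{cor}
Let $A\subseteq Z\times T$ be a nonempty $G_\delta$ set whose relatively open subsets have open projections. Then $A$ contains the graph, in one direction or the other, of a continuous open surjection between two nonempty $G_\delta$ sets, each dense in an open set.
\end{cor}

\section{The tests for potential Wadge classes.}

For $1\leq\xi<\omega_1$, the tree $T_\xi\subseteq\omega^{<\omega}$ of [L2] comes with a rank function $\rho$, where $\rho(\emptyset)=\xi$. A node of rank $0$ is terminal, and any other node $s$ has all the successors $\sn$. If $\rho(s)=\theta+1$, then $\rho(\sn)=\theta$. If $\rho(s)$ is a limit, then the $\rho(\sn)$ are odd and increase strictly to $\rho(s)$. In both cases $\rho(s)$ and $\rho(\sn)$ have opposite parities.

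We write $A^\eta$ for $A$ if $\eta$ is even, and for the complement of $A$ if $\eta$ is odd.

\begin{thm}
Let $A$ be a Borel subset of a product $X\times Y$ of Polish spaces, and let $1\leq\xi<\omega_1$. Then $A$ is not $\pot(\Gamma_\xi)$ if and only if there are perfect zero-dimensional Polish spaces $Z,T$, continuous injections $u:Z\to X$, $v:T\to Y$, and sheets $(G_s)_{s\in T_\xi}$ of $Z\times T$ such that\smallskip

\noindent (i) $G_s\subseteq(u\times v)^{-1}(A^{\rho(s)})$;\smallskip

\noindent (ii) $G_s=\overline{\bigcup_nG_{\sn}}\setminus\bigcup_nG_{\sn}$ whenever $\rho(s)>0$;\smallskip

\noindent (iii) $\bigcup_sG_s$ is the closure of $\bigcup\{G_s:\rho(s)\mbox{ is even}\}$.
\end{thm}

The rank $\rho(s)$ is even exactly when $|s|$ has the parity of $\xi$. So this statement is parts (a) and (b) of Th\'eor\`eme 2.1 of [L2], for an arbitrary Borel set. We begin with Hausdorff's classical analysis by residues, which is also used in [LZ, Section 3].

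\begin{defis}
Let $A$ be a subset of a topological space $P$.\smallskip

\noindent (a) The \emph{residues} of $A$ are the sets $R_\eta=A^\eta\cap\bigcap_{\theta<\eta}\overline{R_\theta}$.\smallskip

\noindent (b) A \emph{$\xi$-chain} for $A$ is a family $(S_\eta)_{\eta\leq\xi}$ of nonempty sets $S_\eta\subseteq A^\eta$ such that $S_\eta\subseteq\overline{S_\theta}$ whenever $\theta<\eta$.\smallskip

\noindent (c) A \emph{loop} for $A$ is a $1$-chain $(S_0,S_1)$ which also satisfies $S_0\subseteq\overline{S_1}$.
\end{defis}

\begin{lem}
(a) $A\notin\Gamma_\xi$ $\Leftrightarrow$ $R_\xi\neq\emptyset$ $\Leftrightarrow$ $A$ has a $\xi$-chain.\smallskip

\noindent (b) If $P$ is separable metrizable and $A$ is not $G_\delta$, then $A$ has a loop.
\end{lem}

\begin{pf}
(a) Suppose that $R_\xi=\emptyset$. The open sets $U_\eta=P\setminus\overline{R_\eta}$ increase, and $U_\xi=P$. If $\eta$ is least with $z\in U_\eta$, then $z\in\big(\bigcap_{\theta<\eta}\overline{R_\theta}\big)\setminus R_\eta$, so $z\notin A^\eta$. Thus $A\in\Gamma_\xi$.

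If $R_\xi\neq\emptyset$, then the residues form a $\xi$-chain.

Finally, suppose that $(S_\eta)$ is a $\xi$-chain and that $(U_\eta)$ witnesses $A\in\Gamma_\xi$. Then $S_\eta\cap U_\eta=\emptyset$, by induction. Indeed, $S_\eta\subseteq\overline{S_\theta}$ misses $U_\theta$ for $\theta<\eta$, and $U_\eta\setminus\bigcup_{\theta<\eta}U_\theta$ misses $A^\eta$. For $\eta=\xi$ this is absurd.\smallskip

(b) The sets in $\Gamma_\xi$ are $G_\delta$, so $R_\eta\neq\emptyset$ for all $\eta<\omega_1$. The decreasing closed sets $\overline{R_\eta}$ are constant from some even $\eta<\omega_1$ on, and $(R_\eta,R_{\eta+1})$ is then a loop.
\end{pf}

In order to find $Z$ and $T$ we may refine the topologies of $X$ and $Y$, and so assume that they are closed subsets of $\omega^\omega$. Fix a real parameter in which $X$, $Y$, $A$ are $\Bor$ and in which $\xi+1$, with its order and parity, has a recursive copy. All effective notions are relative to this parameter. We use the following facts (see [Mo] and [HKL]; (E4) is also recalled in [LZ, Section 2]).\medskip

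\noindent (E1) Disjoint $\Ana$ sets are separated by a $\Bor$ set.\smallskip

\noindent (E2) The $\Bor$ subsets of $\omega^\omega$ can be listed as $(B_k)_{k\in C}$, with $C\subseteq\omega$, so that the relations ``$k\in C$ and $x\in B_k$'' and ``$k\in C$ and $x\notin B_k$'' are $\Ca$.\smallskip

\noindent (E3) The set of $\Bor$ points is $\Ca$, and the element of a $\Ana$ singleton is $\Bor$.\smallskip

\noindent (E4) For $d=1,2$, the set $\Omega_d=\{z\in(\omega^\omega)^d:\omega_1^z=\omega_1^{\rm CK}\}$ is $\Ana$ and meets every nonempty $\Ana$ set. Its $\Ana$ subsets form a base of clopen sets for a Polish topology, the Gandy-Harrington topology. Moreover $\Omega_2\subseteq\Omega_1\times\Omega_1$.\medskip

Let $Z$ and $T$ be the sets of non-$\Bor$ points of $X\cap\Omega_1$ and $Y\cap\Omega_1$, with the Gandy-Harrington topology. By (E3) and (E4) they are $\Ana$ sets, and perfect zero-dimensional Polish spaces. The inclusions $u:Z\to X$ and $v:T\to Y$ are continuous. We give $Z\times T$ the product topology.

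\begin{prop}
If $A$ is not $\pot(\Gamma_\xi)$ (resp.\ not $\pot(\Gd)$), then $A\cap(Z\times T)$ has a $\xi$-chain (resp.\ a loop) $(S_\eta)$ in $Z\times T$ which consists of $\Ana$ sets, and such that $S_0$ is relatively closed in $A\cap(Z\times T)$.
\end{prop}

\begin{pf}
We say ``chain'' in both cases, and write $\theta\prec\eta$ when the definition requires $S_\eta\subseteq\overline{S_\theta}$. Let $\tau$ be the topology on $X\times Y$ generated by the $\Bor$ rectangles. It is Hausdorff with a countable clopen base, hence separable metrizable. Countably many Borel sets can be made open in a finer zero-dimensional Polish topology [K, 13.5]. So $A$ is not in $\Gamma_\xi$ (resp.\ $\Gd$) for $\tau$, and Lemma 2.3 gives a $\tau$-chain.

The termwise union $(L_\eta)$ of all $\tau$-chains is a $\tau$-chain. By maximality, $L_0$ is relatively $\tau$-closed in $A$.

Each $L_\eta$ is $\Ana$. Indeed, a chain remains a chain when its terms are replaced with countable dense subsets. So $z\in L_\eta$ if and only if there is a family of points $z_{\theta,n}\in A^\theta$, with $z_{\eta,0}=z$, such that for all $\theta'\prec\theta$ and all $n,k,l\in\omega$,
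$$(k,l\in C\mbox{ and }z_{\theta,n}\in B_k\times B_l)\ \Rightarrow\ \exists m\ \ z_{\theta',m}\in B_k\times B_l.$$
The negation of this implication is $\Ca$ by (E2), as required.

Put $S_\eta=L_\eta\cap(Z\times T)$, and let $\theta\prec\eta$. Suppose that a $\Ana$ rectangle $U\times V\subseteq Z\times T$ misses $S_\theta$, hence $L_\theta$. By (E1), enlarge $U$ to a $\Bor$ set $U'$ missing $\{x:\exists y\in V\ (x,y)\in L_\theta\}$. Then enlarge $V$ to a $\Bor$ set $V'$ missing $\{y:\exists x\in U'\ (x,y)\in L_\theta\}$. The $\Bor$ rectangle $U'\times V'$ misses $L_\theta$, hence $L_\eta$. This proves that $S_\eta\subseteq\overline{S_\theta}$ in $Z\times T$.

If $\eta\geq1$, then $L_\eta$ lies in the $\tau$-boundary of $A$. No point $(x,y)$ of this boundary has a $\Bor$ coordinate: if $x$, say, is $\Bor$, then both $\{x\}\times A_x$ and $\{x\}\times(Y\setminus A_x)$ are $\tau$-open. So $S_\eta$ contains the nonempty set $L_\eta\cap\Omega_2$. Also $S_0\neq\emptyset$, since $S_1\subseteq\overline{S_0}$. Finally, $S_0$ is relatively closed in $A\cap(Z\times T)$ because the topology of $Z\times T$ refines the one induced by $\tau$.
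\end{pf}

\begin{pf}[Proof of Theorem 2.1]
Assume that $A$ is not $\pot(\Gamma_\xi)$, and take the chain $(S_\eta)$ of Proposition 2.4. By (E4), $S_\eta\cap\Omega_2$ is dense in $S_\eta$ for the topology of $Z\times T$. It is openly parametrized by itself, equipped with the Gandy-Harrington topology of $\Omega_2$, since images and preimages of $\Ana$ sets under the projections are $\Ana$. Theorem 1.4 gives dense $G_\delta$ sets $Z'$, $T'$ such that every nonempty relatively open subset of any $S_\eta$ contains a sheet of $Z'\times T'$. The spaces $Z'$, $T'$ are again perfect, zero-dimensional and Polish. They will be the spaces of the statement, with the inclusion maps.

Fix a metric on $Z\times T$. We prove the following by induction on $\rho(s)$.\medskip

\emph{If an open set $O\subseteq Z\times T$ meets $S_{\rho(s)}$, then there are sheets $G_t\subseteq O\cap S_{\rho(t)}$ of $Z'\times T'$, for $s\subseteq t\in T_\xi$, which satisfy (ii) and whose union $K_s$ is closed in $Z'\times T'$.}\medskip

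Choose a sheet $G_s\subseteq O\cap S_{\rho(s)}$. If $\rho(s)=0$ we are done. Otherwise, let $(z_n)$ be a sequence in $G_s$ all of whose tails are dense in $G_s$. Since $z_n\in S_{\rho(s)}\subseteq\overline{S_{\rho(\sn)}}$, the induction hypothesis applies to $\sn$ and $O_n=O\cap B(z_n,2^{-n})$. For any nonempty closed subsets $F_n$ of $Z'\times T'$ with $F_n\subseteq O_n$, we have, in $Z'\times T'$,
$$\overline{\textstyle\bigcup_nF_n}=G_s\cup{\textstyle\bigcup_nF_n}.$$
With $F_n=K_{\sn}$, this shows that $K_s$ is closed. With $F_n=G_{\sn}$, it gives (ii), since one of $G_s$, $G_{\sn}$ lies in $A$ and the other in its complement. This completes the induction.

Taking $s=\emptyset$ gives (i), (ii) and a closed union. A node of odd rank is not terminal, and its successors have even rank, so (iii) follows from (ii).\medskip

Conversely, let $Z,T,u,v,(G_s)$ be as in the statement, and suppose that $A$ is $\pot(\Gamma_\xi)$. The maps $u,v$ are Borel for the finer topologies witnessing this, hence continuous on dense $G_\delta$ sets $Z'$, $T'$. So $A'=(u\times v)^{-1}(A)\cap(Z'\times T')$ is in $\Gamma_\xi$ in the space $Z'\times T'$. Let $R_\eta$ be its residues there. Put $G'_s=G_s\cap(Z'\times T')$, which is dense in $G_s$.

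We check that $G'_s\subseteq R_{\rho(s)}$, by induction on $\rho(s)$. Let $\theta<\rho(s)$, and choose $m$ such that $\rho(\sn)\geq\theta$ for $n\geq m$. The sheets $G_{\sn}$ with $n<m$ are closed and miss $G_s$, so (ii) and the induction hypothesis give
$$G'_s\subseteq\overline{\textstyle\bigcup_{n\geq m}G'_{\sn}}\subseteq\overline{R_\theta}.$$
Together with (i), this is the required inclusion. Hence $R_\xi\supseteq G'_\emptyset\neq\emptyset$, contradicting Lemma 2.3.
\end{pf}

Applying Theorem 2.1 to the complement of $A$ gives the tests for the classes $\check\Gamma_\xi$. Apart from $\{\emptyset\}$ and its dual, the only remaining non self-dual Wadge class contained in $\Gd$ is $\Gd$ itself. Its test needs nothing from Section 1.

\begin{thm}
Let $A$ be a Borel subset of a product $X\times Y$ of Polish spaces, with countable vertical sections. Then $A$ is not $\pot(\Gd)$ if and only if there are nonempty perfect zero-dimensional Polish spaces $Z,T$, continuous injections $u:Z\to X$, $v:T\to Y$, dense open sets $O_n\subseteq Z$ and continuous open maps $f_n:O_n\to T$ such that, for each $x\in\bigcap_nO_n$, the set $E_x=\{f_n(x):n\in\omega\}$ has the following properties:\smallskip

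\noindent (i) $E_x$ has no isolated point;\smallskip

\noindent (ii) $\overline{E_x}\setminus E_x$ is homeomorphic to $\omega^\omega$;\smallskip

\noindent (iii) $E_x=\big((u\times v)^{-1}(A)\big)_x\cap\overline{E_x}$.
\end{thm}

\begin{pf}
Assume that $A$ is not $\pot(\Gd)$. By the Lusin-Novikov theorem [K, 18.10], $A$ is the union of countably many Borel graphs $H_n$ of partial functions from $X$ to $Y$. Choose the parameter so that every $H_n$ is also $\Bor$, and take the loop $(S_0,S_1)$ of Proposition 2.4.

The $\Ana$ set $S_0\cap H_n$ is the graph of a function $h_n:D_n\to T$, where $D_n\subseteq Z$ may be empty. Images and preimages of $\Ana$ sets under $h_n$ are $\Ana$. So $D_n$ is clopen, $h_n$ is continuous and open, and its graph is closed in $Z\times T$. On the nonempty open set $Z_0=\bigcup_nD_n$, put $f_n(x)=h_n(x)$ if $x\in D_n$, and otherwise $f_n(x)=h_m(x)$ for the least $m$ with $x\in D_m$. Each $f_n$ agrees locally with some $h_m$, so it is continuous and open. Moreover $E_x=(S_0)_x$. Since $S_0$ is relatively closed in $A\cap(Z\times T)$, (iii) holds.

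For $V$ open in $T$, let $N_V$ be the set of $x\in Z_0$ such that $E_x\cap V$ is a singleton. We claim that $N_V$ is nowhere dense. Otherwise it is dense in a nonempty open set $U$, which we may take inside some $h_n^{-1}(V)$. The set of $x$ such that $E_x\cap V$ has at least two points is open and misses $N_V$, so it misses $U$. Hence the nonempty set $S_0\cap(U\times V)$ lies in the graph of $h_n$. As $\overline{S_0}=\overline{S_1}$, the rectangle $U\times V$ contains a point of $S_1$, and this point is in the closure of $S_0\cap(U\times V)$. It therefore lies in the graph of $h_n$, hence in $A$, which is absurd.

Let $(V_n)$ be a base of $T$. Replace $Z$ with $Z_0$, put $O_n=Z_0\setminus\overline{N_{V_n}}$, and restrict $f_n$ to $O_n$. Then (i) holds for $x\in\bigcap_nO_n$. For such an $x$, the countable set $E_x$ is dense in the perfect Polish space $\overline{E_x}$. So $F=\overline{E_x}\setminus E_x$ is a dense $G_\delta$ subset of $\overline{E_x}$ with dense complement. A compact subset of $F$ with nonempty interior in $F$ would contain a nonempty open subset of $\overline{E_x}$, hence a point of $E_x$. Thus $F$ is a nonempty zero-dimensional Polish space whose compact subsets have empty interior. Such a space is homeomorphic to $\omega^\omega$ by the Alexandrov-Urysohn theorem [K, 7.7], which gives (ii).\medskip

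Conversely, suppose that these objects exist and that $A$ is $\pot(\Gd)$. As in the proof of Theorem 2.1, there are dense $G_\delta$ sets $Z'$, $T'$ such that $A'=(u\times v)^{-1}(A)\cap(Z'\times T')$ is $G_\delta$. Choose $x$ in the comeager set $Z'\cap\bigcap_nf_n^{-1}(T')$. By (iii), $E_x=A'_x\cap\overline{E_x}$ is $G_\delta$ in $T$. So $E_x$ is a nonempty countable Polish space without isolated points, contradicting Baire's theorem.
\end{pf}

\section{References.}

\noindent [HKL]\ \ L. A. Harrington, A. S. Kechris and A. Louveau, {\it A Glimm-Effros dichotomy for Borel equivalence relations,} J. Amer. Math. Soc. 3 (1990), 903-928

\noindent [K]\ \ A. S. Kechris, {\it Classical descriptive set theory,} Springer-Verlag, 1995

\noindent [L1]\ \ D. Lecomte, {\it Classes de Wadge potentielles et th\'eor\`emes d'uniformisation partielle,} Fund. Math. 143 (1993), 231-258

\noindent [L2]\ \ D. Lecomte, {\it Classes de Wadge potentielles des bor\'eliens \`a coupes d\'enombrables,} C. R. Acad. Sci. Paris 317, S\'erie 1 (1993), 1045-1048

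\noindent [L3]\ \ D. Lecomte, {\it Uniformisations partielles et crit\`eres \`a la Hurewicz dans le plan,} Trans. Amer. Math. Soc. 347 (1995), 4433-4460

\noindent [L4]\ \ D. Lecomte, {\it Tests \`a la Hurewicz dans le plan,} Fund. Math. 156 (1998), 131-165

\noindent [L5]\ \ D. Lecomte, {\it Potential Wadge classes,} Mem. Amer. Math. Soc. 221 (2013), no. 1038

\noindent [LZ]\ \ D. Lecomte and R. Zamora, {\it Injective tests of low complexity in the plane,} arXiv:1507.05015

\noindent [MT]\ \ J. Melleray and T. Tsankov, {\it Generic representations of abelian groups and extreme amenability,} Israel J. Math. 198 (2013), 129-167

\noindent [Mo]\ \ Y. N. Moschovakis, {\it Descriptive set theory,} North-Holland, 1980

\end{document}
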